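# Counting subgroups by area: a short proof of Sasaki's theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sasaki extended Mirzakhani's curve counting theorem to finitely generated subgroups of a surface group. He also proved that the corresponding counting measures on subset currents converge to a multiple of the Thurston measure. We derive both results, in full generality, from curve counting and two elementary area estimates. A count of tiles replaces Scott's subgroup separability theorem. A lower bound for the area of a Euclidean triangle replaces the continuity theorems for the boundary and area of a subset current.

## 1. Introduction

### Notation

Let $\Sigma=G\backslash\mathbb H$ be an orientable hyperbolic surface of finite area, with genus $g$ and $r\ge0$ cusps. As in [S1], assume $(g,r)\ne(0,3)$, so that $d=6g-6+2r>0$. Let $\Gamma$ be a finite-index subgroup of the mapping class group.

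Let $\mathrm{Sub}(G)$ be the set of finitely generated $H\le G$ whose limit set $\Lambda_H$ has at least two points. Write $Y_H\subset\mathbb H$ for the convex hull of $\Lambda_H$, and $C_H=H\backslash Y_H$ for the convex core.

A *multicurve* is a finite sum of unoriented closed geodesics with positive real weights, where the $k$-fold iterate of $c$ is identified with $kc$. Its length is denoted by $\ell$. Let $B(H)$ be half the sum of the boundary geodesics of $C_H$, regarded as a multicurve on $\Sigma$. For cyclic $H$, let $B(H)$ be the closed geodesic $C_H$.

Let $\mathcal H$ be the space of compact subsets of $\partial\mathbb H$ with at least two points, with the Hausdorff topology. The space $\mathrm{SC}$ of *subset currents* [KN, S2] consists of the $G$-invariant locally finite Borel measures on $\mathcal H$, with the weak-$*$ topology. We write $\mu(f)=\int f\,d\mu$. A subgroup $H\in\mathrm{Sub}(G)$ gives the subset current
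$$\eta_H=\sum_{uH\in G/H}\delta_{u\Lambda_H}.$$
Using cyclic subgroups, we regard multicurves as subset currents.

For compact $K\subset\Sigma$, let $\mathrm{GC}_K\subset\mathrm{SC}$ be the closed cone of currents supported on two-point sets whose geodesics project into $K$. A function $F\ge0$ on a cone containing $\mathrm{GC}_K$ is *admissible* if it is continuous, homogeneous of degree one, and positive on $\mathrm{GC}_K\setminus\{0\}$. The Thurston measure on measured laminations is denoted by $m_{\rm Thu}$.

### Known results

**Curve counting theorem** (Mirzakhani [M1, M2]; Erlandsson–Souto [ES, Theorems 8.1 and 9.1]). *Let $\beta\neq0$ be a multicurve, and let $K$ be a compact set containing all geodesics occurring in $\Gamma\beta$. There is $\mathfrak c(\beta)>0$, depending also on $\Gamma$, such that as $L\to\infty$,*
$$L^{-d}\,\#\{\gamma\in\Gamma\beta: F(\gamma)\le L\}\longrightarrow \mathfrak c(\beta)\,m_{\rm Thu}\{F\le1\}\tag{1}$$
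*for $F=\ell$ and for every admissible $F$ on $\mathrm{GC}_K$. Moreover, for every $\Phi\in C_c(\mathrm{GC}_K)$,*
$$L^{-d}\sum_{\gamma\in\Gamma\beta}\Phi(\gamma/L)\longrightarrow \mathfrak c(\beta)\int\Phi\,dm_{\rm Thu}.\tag{2}$$

Fix $H_1,\dots,H_m\in\mathrm{Sub}(G)$ and $a_1,\dots,a_m>0$. Writing $[H]$ for a conjugacy class, put
$$J=\sum a_i[H_i],\qquad \eta=\eta_J=\sum a_i\eta_{H_i},\qquad \beta=B(J)=\sum a_iB(H_i).$$
Let $K$ be as above. For $x=J$ or $x=\eta$, put $s(x)=[\mathrm{Stab}_\Gamma(\beta):\mathrm{Stab}_\Gamma(x)]$. Sasaki's main theorem is the following.

**Theorem A** ([S1, Theorems 1 and 3.4]). *If $\beta\ne0$, then $s(J)$ is finite and*
$$L^{-d}\,\#\{J'\in\Gamma J: F(B(J'))\le L\}\longrightarrow s(J)\,\mathfrak c(\beta)\,m_{\rm Thu}\{F\le1\}$$
*for $F=\ell$ and for every admissible $F$ on $\mathrm{GC}_K$. The case $\beta=0$ occurs exactly when every $H_i$ has finite index in $G$. Then $\Gamma J$ is finite and the limit is $0$.*

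He also proved a version for subset currents.

**Theorem B** ([S1, Theorem 2, Corollaries 3, 4.6 and 4.7]). *Suppose $\beta\ne0$, and let $\mathcal X\subset\mathrm{SC}$ be any cone containing $\mathrm{GC}_K$ and $\Gamma\eta$. Then $s(\eta)$ is finite, and the following hold.*

*(i) The measures $L^{-d}\sum_{\mu\in\Gamma\eta}\delta_{\mu/L}$ converge weak-$*$ on $\mathcal X$ to $s(\eta)\,\mathfrak c(\beta)\,m_{\rm Thu}$.*

*(ii) For every admissible $F$ on $\mathcal X$,*
$$L^{-d}\,\#\{\mu\in\Gamma\eta: F(\mu)\le L\}\longrightarrow s(\eta)\,\mathfrak c(\beta)\,m_{\rm Thu}\{F\le1\}.$$
*The same holds for $\#\{J'\in\Gamma J:F(\eta_{J'})\le L\}$, with $s(J)$ in place of $s(\eta)$.*

Sasaki extends $B$ to all of $\mathrm{SC}$ and states Theorem B for the cone $\mathcal X=\mathrm{SC}_K:=B^{-1}(\mathrm{GC}_K)$.

The only earlier proofs I know are those in [S1]. There, Theorem A uses Scott's theorem [Sc] to embed each convex core in a finite cover of $\Sigma$. Theorem B also uses three facts about subset currents:

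- the continuity of the extension of $B$ [S2, Theorem 7.1];
- the continuity of an area functional ([S2, Theorem 3.3] for closed surfaces and [S1, Theorem 4.1] for cusped ones);
- the compactness of the sublevel sets of length plus area in $\mathrm{SC}_K$.

### What is new

Our proofs use neither Scott's theorem nor these three facts. They rest on two estimates, each proved by a single argument for closed and cusped surfaces.

1. The area and the boundary of $C_H$ bound the number of tiles that it meets. Hence they determine $[H]$ up to finitely many possibilities (Lemmas 1 and 2). This proves Theorem A.
2. For each compactly supported Lipschitz function $f$, the difference $|\eta_H(f)-B(H)(f)|$ is at most a constant times $\operatorname{area}(C_H)$ (Proposition 4). This proves Theorem B. Along an orbit the error is $O(1)$, where the compactness argument of [S1] gives $o(L)$.

Like [S1], we take the curve counting theorem as given. It is the special case of Theorems A and B in which all $H_i$ are cyclic. Everything else we use is textbook material.

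The reduction to the boundary multicurve is Sasaki's, and parallels Bell's method for arcs [Bel]. Sasaki also uses the invariance of area in his proof of Theorem B. Bell and Trin [T] transfer counts across a bounded error in the setting of arcs. Lemma 2 is the classical coset graph argument; compare [St] and, for surface groups, [MP].

## 2. Standard facts

See [Bea, Chapters 8–10] for the facts about Fuchsian groups used here.

**Gaps.** A *gap* of $S\in\mathcal H$ is a component $I$ of $\partial\mathbb H\setminus S$. Its pair of endpoints is $\partial I$. The frontier in $\mathbb H$ of the convex hull of $S$ is the union of the geodesics spanning the gaps.

A group $H\in\mathrm{Sub}(G)$ has finitely many orbits of gaps of $\Lambda_H$. Choose representatives $I_1,\dots,I_k$. The stabilizer of $I_j$ in $H$ is generated by a hyperbolic element $c_j$ whose axis spans $I_j$, and
$$B(H)=\tfrac12(c_1+\dots+c_k).\tag{3}$$
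This includes cyclic $H$, where $k=2$ and $c_1=c_2$ generates $H$. There are no gaps exactly when $H$ has finite index in $G$.

**Invariance.** A mapping class is represented by an automorphism $\phi$ of $G$ together with a $\phi$-equivariant homeomorphism of $\partial\mathbb H$. These carry the limit set, gaps and gap stabilizers of $H$ to those of $\phi H$. So $B(H)$ and $\eta_H$ depend equivariantly on $[H]$. By Gauss–Bonnet, $\operatorname{area}(C_H)=-2\pi\chi(H)$. This is finite and depends only on the isomorphism type of $H$, so
$$\operatorname{area}(C_{\phi H})=\operatorname{area}(C_H).\tag{4}$$

**Tiles.** Fix a closed Dirichlet polygon $P$ for $G$. It is convex and has finitely many sides, and the *tiles* $uP$, $u\in G$, form a locally finite tiling of $\mathbb H$. Hence the symmetric set
$$T=\{t\in G: tP\cap P\ne\emptyset\}$$
is finite. Intersections are taken in $\mathbb H$, so ideal vertices play no role. Choosing one tile for each coset $Hu$ gives a fundamental domain for $H$, and therefore
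$$\sum_{Hu\in H\backslash G}\operatorname{area}(Y_H\cap uP)=\operatorname{area}(C_H).\tag{5}$$

## 3. Proof of Theorem A

We count the tiles that meet the convex core. Put
$$X_H=\{u\in G: uP\cap Y_H\ne\emptyset\},\qquad n(H)=\#(H\backslash X_H).$$
The number $n(H)$ depends only on $[H]$.

For hyperbolic $c$, the number $n(c):=n(\langle c\rangle)$ is finite, because a compact segment of the axis meets finitely many tiles. Also $n(c^k)=k\,n(c)$ for $k\ge1$. So $n$ extends linearly to multicurves.

**Lemma 1.** *For every $H\in\mathrm{Sub}(G)$,*
$$n(H)\le\frac{\operatorname{area}(C_H)}{\operatorname{area}(\Sigma)}+2\,n(B(H)).$$

*Proof.* A tile is connected, so if it meets $Y_H$ it either lies in $Y_H$ or meets the frontier of $Y_H$. By (5), there are at most $\operatorname{area}(C_H)/\operatorname{area}(\Sigma)$ $H$-orbits of tiles of the first kind. A tile of the second kind has an $H$-translate meeting the axis of some $c_j$. So there are at most $\sum_j n(c_j)=2\,n(B(H))$ $H$-orbits of the second kind. ∎

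**Lemma 2.** *For each $N$, only finitely many conjugacy classes $[H]$ satisfy $n(H)\le N$.*

*Proof.* Conjugate $H$ so that $1\in X_H$. Form a directed graph with vertex set $H\backslash X_H$ and base vertex $H$. For $t\in T$, draw an edge labelled $t$ from $Hu$ to $Hut$ whenever both are vertices.

The product of the labels along a directed loop at the base vertex lies in $H$. Conversely, let $h\in H$. The tiles meeting the connected set $Y_H$ form a locally finite closed cover of it. So $P$ and $hP$ are joined by a chain of such tiles, each meeting the next. This chain gives a loop whose labels multiply to $h$.

Thus the based labelled graph determines $H$. It has at most $N$ vertices and at most $N\cdot\#T$ edges, with labels in $T$. There are only finitely many such graphs. ∎

*Proof of Theorem A.* Suppose $\phi\in\Gamma$ and $B(\phi J)=\beta$. By Lemma 1 and (4),
$$\sum_i a_i\,n(\phi H_i)\le\sum_i a_i\frac{\operatorname{area}(C_{H_i})}{\operatorname{area}(\Sigma)}+2\,n(\beta).$$
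The right side does not depend on $\phi$, and every $a_i$ is positive. By Lemma 2 there are finitely many possibilities for each $[\phi H_i]$, and hence for $\phi J$.

So the map $B:\Gamma J\to\Gamma\beta$ has a finite fibre. It is an equivariant map between orbits, so all its fibres have the same size $s(J)$. Therefore
$$\#\{J'\in\Gamma J:F(B(J'))\le L\}=s(J)\,\#\{\gamma\in\Gamma\beta:F(\gamma)\le L\}.$$
If $\beta\ne0$, apply (1). By (3), $\beta=0$ exactly when all $H_i$ have finite index. In that case $\Gamma J$ is a single fibre, so it is finite. ∎

## 4. A subgroup stays close to its boundary

We use the Klein model. Here $\mathbb H$ is the open unit disc and hyperbolic convex hulls are Euclidean convex hulls. The hyperbolic area density at $w$ is $(1-|w|^2)^{-3/2}\ge1$, so hyperbolic area is at least Euclidean area. In this section distances are Euclidean, while "area" without qualification remains hyperbolic.

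Give $\mathcal H$ the Hausdorff metric. The sets $\{S:\operatorname{diam}S\ge\rho\}$, $\rho>0$, are compact, and every compact subset of $\mathcal H$ lies in one of them.

If $\operatorname{diam}S\ge\rho$, the hull of $S$ contains the midpoint of a chord of length at least $\rho$. So it meets the compact disc $\{|w|\le\sqrt{1-\rho^2/4}\}$, which is covered by finitely many tiles. Each tile meets $uY_H$ for exactly $n(H)<\infty$ cosets $uH$. This confirms that $\eta_H$ is locally finite.

A *test function* is a compactly supported Lipschitz function $f:\mathcal H\to\mathbb R$. Given one, choose $0<\rho\le1$ such that $f(S)=0$ whenever $\operatorname{diam}S\le\rho$, and put
$$f^\partial(S)=\frac12\sum_{I\text{ a gap of }S}f(\partial I).$$
At most $2\pi/\rho$ terms are nonzero, so $f^\partial$ is bounded. It also vanishes when $\operatorname{diam}S\le\rho$.

The gaps of $\Lambda_H$ are the arcs $hI_j$, with $h\langle c_j\rangle\in H/\langle c_j\rangle$. Hence (3) gives
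$$\eta_H(f^\partial)=\frac12\sum_j\ \sum_{u\langle c_j\rangle\in G/\langle c_j\rangle}f(u\,\partial I_j)=B(H)(f).\tag{6}$$
This sum over gaps is also how Sasaki extends $B$ to $\mathrm{SC}$.

**Lemma 3.** *For each test function $f$ there are a constant $C$ and a compact disc $D\subset\mathbb H$ such that, for all $S\in\mathcal H$,*
$$|f(S)-f^\partial(S)|\le C\operatorname{area}(\operatorname{hull}(S)\cap D).$$

*Proof.* The left side vanishes unless $S$ contains points $x,y$ with $|x-y|>\rho$. Fix such points. Let $z\in S$ be as far as possible from $\{x,y\}$, and call this distance $\delta$. We compare both sides with $\delta$.

*The left side is at most $C_1\delta$, where $C_1$ depends only on $f$.* If $\delta\ge\rho/2$, this holds because $f$ and $f^\partial$ are bounded.

If $\delta<\rho/2$, the points of the circle within distance $\delta$ of $x$ and of $y$ form two disjoint closed arcs covering $S$. Exactly two gaps $I,I'$ run from one arc to the other. Every other gap lies in one of the arcs, so its endpoints are at most $2\delta<\rho$ apart. Thus
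$$f^\partial(S)=\tfrac12\big(f(\partial I)+f(\partial I')\big).$$
Each of $S$, $\partial I$ and $\partial I'$ is within Hausdorff distance $\delta$ of $\{x,y\}$. Hence $|f(S)-f^\partial(S)|\le2\operatorname{Lip}(f)\,\delta$.

*The area on the right is at least $\rho^2\delta/32$, where $D$ is the closed disc about $0$ of radius $\frac12\big(1+\sqrt{1-\rho^2/4}\big)<1$.* We may assume $\delta>0$. The triangle $xyz$ is inscribed in the unit circle, so its Euclidean area is a quarter of the product of its sides. The side $xy$ is longer than $\rho$. Of the other two sides, the shorter has length $\delta$ and the longer has length at least $\rho/2$. So the Euclidean area is at least $\rho^2\delta/8$.

Shrink the triangle by the factor $\frac12$ about the midpoint of $xy$. That midpoint has norm at most $\sqrt{1-\rho^2/4}$, so the new triangle lies in $\operatorname{hull}(S)\cap D$. Its Euclidean area, and hence its hyperbolic area, is at least $\rho^2\delta/32$.

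The lemma follows with $C=32C_1/\rho^2$. ∎

**Proposition 4.** *For each test function $f$ there is a constant $C_f$ such that, for all $H\in\mathrm{Sub}(G)$,*
$$|\eta_H(f)-B(H)(f)|\le C_f\operatorname{area}(C_H).$$

*Proof.* Cover $D$ by $q$ tiles. By (6), Lemma 3, and (5) applied to each of these tiles,
$$|\eta_H(f)-B(H)(f)|=|\eta_H(f-f^\partial)|\le C\sum_{uH\in G/H}\operatorname{area}(uY_H\cap D)\le Cq\operatorname{area}(C_H).\qquad∎$$

## 5. Proof of Theorem B

**Fibres.** Test functions determine a locally finite measure. So (6) shows that $B(J')$ depends only on the current $\mu=\eta_{J'}$, and we may write it as $B\mu$. The map of Section 3 therefore factors into equivariant surjections
$$\Gamma J\longrightarrow\Gamma\eta\longrightarrow\Gamma\beta.$$
The composite has finite fibres. So the first map is $s(J)/s(\eta)$-to-one and the second is $s(\eta)$-to-one, and both numbers are finite. In particular, the last sentence of (ii) follows from the rest. By (1), every admissible $F$ on $\mathrm{GC}_K$ satisfies
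$$L^{-d}\,\#\{\mu\in\Gamma\eta:F(B\mu)\le L\}\longrightarrow s(\eta)\,\mathfrak c(\beta)\,m_{\rm Thu}\{F\le1\}.\tag{7}$$

**Rescaling.** By Proposition 4 and (4), each test function $f$ has a constant $M_f$ with
$$|\mu(f)-(B\mu)(f)|\le M_f\qquad\text{for all }\mu\in\Gamma\eta.\tag{8}$$

Choose a sequence of test functions $f_1,f_2,\dots$ with two properties. Every element of $C_c(\mathcal H)$ is a uniform limit of members supported in a common compact set, and on every compact set some nonnegative member equals $1$. The weak-$*$ topology on $\mathrm{SC}$ is then given by the usual metric
$$\operatorname{dist}(\mu,\nu)=\sum_{j\ge1}2^{-j}\min\{1,|\mu(f_j)-\nu(f_j)|\}.$$
By (8), as $L\to\infty$,
$$\sup_{\mu\in\Gamma\eta}\operatorname{dist}(\mu/L,\,B\mu/L)\le\sum_{j\ge1}2^{-j}\min\{1,M_{f_j}/L\}\longrightarrow0.\tag{9}$$

**A size function.** Take a compact set $\widetilde K\subset\mathbb H$ projecting onto $K$. The sets $S$ whose hulls meet $\widetilde K$ have diameter bounded below, so some test function $f_0\ge0$ equals $1$ on all of them. Put $\|\mu\|=\mu(f_0)$. This is continuous and homogeneous on $\mathrm{SC}$.

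Let $Q\subset\mathcal H$ be compact. The hulls of its members meet a fixed compact disc. So any geodesic in $Q$ that projects into $K$ meets one of finitely many fixed translates of $\widetilde K$. By $G$-invariance, there is a constant $C_Q$ with $\lambda(Q)\le C_Q\|\lambda\|$ for all $\lambda\in\mathrm{GC}_K$.

It follows that $\|\cdot\|$ is admissible and, by Banach–Alaoglu, that $\{\lambda\in\mathrm{GC}_K:\|\lambda\|=1\}$ is compact. By (7),
$$\#\{\mu\in\Gamma\eta:\|B\mu\|\le L\}\ \text{ is finite for all }L\text{ and is }O(L^d)\text{ as }L\to\infty.\tag{10}$$

**Proof of (i).** By (8) and (10), the counting measures are finite on compact sets. Let $\Phi\in C_c(\mathcal X)$, and let $R$ bound $\|\cdot\|$ on its support. If $\Phi(\mu/L)$ or $\Phi(B\mu/L)$ is nonzero, then $\|B\mu\|\le RL+M_{f_0}$. By (10), this happens for only $O(L^d)$ elements $\mu\in\Gamma\eta$.

A continuous function with compact support on a metric space is uniformly continuous. So (9) gives
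$$L^{-d}\sum_{\mu\in\Gamma\eta}\Phi(\mu/L)=L^{-d}\sum_{\mu\in\Gamma\eta}\Phi(B\mu/L)+o(1)=s(\eta)\,L^{-d}\sum_{\gamma\in\Gamma\beta}\Phi(\gamma/L)+o(1).$$
Since $\mathrm{GC}_K$ is closed, the restriction of $\Phi$ to it has compact support. Now (2) proves (i).

**Proof of (ii).** Fix $a>1$. We claim that
$$a^{-1}\le F(\mu)/F(B\mu)\le a$$
for all but finitely many $\mu\in\Gamma\eta$.

Suppose instead that $\mu_1,\mu_2,\dots$ are distinct exceptions. By (10), $L_k:=\|B\mu_k\|\to\infty$. Along a subsequence, $B\mu_k/L_k$ converges to some $\lambda\in\mathrm{GC}_K$ with $\|\lambda\|=1$. By (9), $\mu_k/L_k\to\lambda$ as well. Since $F(\lambda)>0$,
$$\frac{F(\mu_k)}{F(B\mu_k)}=\frac{F(\mu_k/L_k)}{F(B\mu_k/L_k)}\longrightarrow1.$$
This contradiction proves the claim. Consequently, with $\mu$ ranging over $\Gamma\eta$,
$$\#\{F(B\mu)\le L/a\}-O(1)\ \le\ \#\{F(\mu)\le L\}\ \le\ \#\{F(B\mu)\le aL\}+O(1).$$
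Divide by $L^d$, let $L\to\infty$ using (7), and then let $a\to1$. ∎
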